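\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\allowdisplaybreaks

\title[Extremal Weyl products]{On extremal Weyl products of point sets and of infinite sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the product $\prod_{k=1}^N 2\sin(\pi x_k)$ can be when the star-discrepancy of $x_1,\dots,x_N$ is at most $d_N$. For point sets we find the maximum for all $N$ and $d_N$ and evaluate it up to a factor $1+O(1/N)$. This closes the gap between the bounds of Aistleitner, Larcher, Pillichshammer, Saad Eddin and Tichy. Our main result concerns the initial segments of one infinite sequence. If $d_N\to0$, they miss the maximum infinitely often by a factor of at least $\exp((\kappa-o(1))(\log^2N-\log^2(Nd_N)))$, where $\kappa>0$ is the optimal constant in a one-sided discrepancy problem. The constant $\kappa$ is best possible whenever $d_N$ decreases, $Nd_N$ increases and $Nd_N/\log N\to\infty$.
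\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec_intro}

For numbers $x_1,\dots,x_N$ in $[0,1]$ consider the \emph{Weyl product}
$$
P_N=\prod_{k=1}^N 2\sin(\pi x_k).
$$
The function $\log(2\sin(\pi x))$ has mean zero, so $P_N$ can be large only if the points are unevenly distributed. The subject of this paper is the optimal quantitative form of this statement.

Point sets are always counted with multiplicity. For a set $Y$ of $m$ points in $[0,1]$ we write
$$
A_Y(x)=\#\{y\in Y: y<x\},\qquad E_Y(x)=A_Y(x)-mx\qquad(0\le x\le1).
$$
If $Y=\{x_1,\dots,x_N\}$ we also write $A_N$ and $E_N$. The \emph{star-discrepancy} is $D_N^*=\frac1N\sup|E_N|$, and the \emph{extreme discrepancy} is $D_N=\frac1N(\sup E_N-\inf E_N)$; see \cite{Nie}. For $d\ge 1/(2N)$ let $P_N^{(d)}$ be the supremum of $P_N$ over all point sets with $D_N^*\le d$.

The first estimates of $P_N$ in terms of the discrepancy are due to Hlawka \cite{Hla}. Aistleitner, Larcher, Pillichshammer, Saad Eddin and Tichy \cite[Theorem~1]{ALPST} improved them by showing that every uniformly distributed sequence satisfies
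\begin{equation}\label{old1}
P_N\le (1/D_N^*)^{2ND_N^*}
\end{equation}
for large $N$. Their main result \cite[Theorem~2]{ALPST} states that for $d_N\to0$, $\ve>0$ and large $N$,
\begin{equation}\label{old2}
\frac{2\pi^2}{\e^6N}\left(\frac{\e}{\pi d_N}\right)^{2Nd_N}\le P_N^{(d_N)}\le\frac{c(\ve)}{N}\left(\Big(\frac{\e}{\pi}+\ve\Big)\frac1{d_N}\right)^{2Nd_N}.
\end{equation}
The two sides differ by a factor exponential in $Nd_N$. To our knowledge these bounds have not been improved. Later work has concentrated on Kronecker sequences, see for example \cite{AB,ATZ,GKN}. Bounds in terms of exponential sums were given by Carneiro and Vaaler \cite{CV}. The converse problem, to bound the discrepancy by the size of a polynomial, leads to the Erd\H{o}s--Tur\'an inequality, whose sharp form is due to Shu and Wang \cite{SW}.

We begin by removing the gap in \eqref{old2}. For $0<d\le1/2$ put
$$
\Phi(d)=-2\int_0^d\log\sin(\pi x)\rd x=2d\log\frac{\e}{\pi d}+\frac{\pi^2}{9}d^3+O(d^5).
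$$
For $d\ge1/2$ one trivially has $P_N^{(d)}=2^N$.

\begin{theorem}\label{th_sets}
Let $N\ge1$, $1/(2N)\le d\le1/2$ and $\Delta=Nd$. The supremum $P_N^{(d)}$ is attained by exactly one point set. It consists of those numbers $d+j/N$, $j=0,1,\dots$, which are smaller than $1/2$, their mirror images $1-d-j/N$, and copies of $1/2$. We have
\begin{equation}\label{twosided}
\e^{-1/(4\Delta)}\sin(\pi d)\,\e^{N\Phi(d)}\le P_N^{(d)}\le\sin(\pi d)\,\e^{N\Phi(d)}
\end{equation}
and, with some $\theta\in[-1,1]$,
\begin{equation}\label{gamma}
P_N^{(d)}=\frac{2\pi\Delta^{2\Delta-1}\e^{-2\Delta}}{\Gamma(\Delta)^2}\,\sin(\pi d)\,\exp\left(N\Phi(d)+\frac{\theta}{2N}\right).
\end{equation}
\end{theorem}

For instance, if $Nd^3\to0$, then $P_N^{(d)}\sim2\pi\,\Gamma(\Delta)^{-2}(N/\pi)^{2\Delta-1}$. The lower bound in \eqref{old2} is too small by a factor of order $Nd_N\exp((\pi^2/9+o(1))Nd_N^3)$, so it has the right order exactly when $Nd_N$ is bounded. For even $N$ and integral $Nd$ the extremal set was already found in \cite[Lemmas~1 and~2]{ALPST}, and Theorem~\ref{th_sets} is an elementary completion of that argument. It also gives the best upper bound for the polynomials considered by Hlawka.

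\begin{corollary}\label{co_poly}
If $x_1,\dots,x_N\in[0,1)$ satisfy $D_N\le2d$, in particular if $D_N^*\le d$, then
$$
\max_{|z|\le1}\prod_{k=1}^N|z-\e^{2\pi ix_k}|\le P_N^{(d)}.
$$
Equality is possible for all $N$ and all $d\ge1/(2N)$.
\end{corollary}

The extremal sets for different $N$ are in general not contained in each other. Thus Theorem~\ref{th_sets} does not tell us how fast $P_N$ can grow along one infinite sequence, which is the setting of \eqref{old1}. The answer involves a one-sided version of the discrepancy. For a finite point set $Y$ in $[0,1)$ and for $n\ge1$ let
$$
W(Y)=\int_0^1E_Y(x)\rd x-\inf E_Y,\qquad
w(n)=\inf\frac1n\sum_{m=1}^nW(\{y_1,\dots,y_m\}),
$$
where the last infimum is over all $y_1,\dots,y_n\in[0,1)$.

\begin{proposition}\label{pr_kappa}
The limit $\kappa=\lim_{n\to\infty}w(n)/\log n$ exists. We have $w(n)\ge\kappa\log n-2$ for all $n$, and
$$
0.046\ldots=\frac{3}{40\log5}\le\kappa\le\frac1{8\log2}=0.180\ldots
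$$
\end{proposition}

Let $(d_N)_{N\ge1}$ be positive numbers. We call a sequence $(x_k)_{k\ge1}$ in $[0,1]$ \emph{admissible} if $D_N^*\le d_N$ for all sufficiently large $N$, and we put
$$
\Psi_N=\log^2N-\log^2(Nd_N).
$$
This quantity has the order $\log N\cdot\log(1/d_N)$. The following is our main result.

\begin{theorem}\label{th_main}
Let $d_N\to0$ and $\ve>0$.
\begin{itemize}
\item[a)] Every admissible sequence satisfies
$$
P_N\le P_N^{(d_N)}\exp\big(-(\kappa-\ve)\Psi_N\big)\qquad\text{for infinitely many }N.
$$
\item[b)] There is a constant $C(\ve)$, depending only on $\ve$, with the following property. If, for large $N$, the numbers $d_N$ are non-increasing, the numbers $Nd_N$ are non-decreasing, and $Nd_N\ge C(\ve)\log N$, then some admissible sequence satisfies
$$
P_N\ge P_N^{(d_N)}\exp\big(-(\kappa+\ve)\Psi_N\big)\qquad\text{for all sufficiently large }N.
$$
\end{itemize}
\end{theorem}

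Part a) needs no regularity of $(d_N)$, so it applies to every uniformly distributed sequence with $d_N=D_N^*$. The growth condition in b) has the smallest possible order, since by Schmidt's theorem \cite{Sch} no admissible sequence exists if $Nd_N=o(\log N)$. If the monotonicity conditions hold and $Nd_N/\log N\to\infty$, then the two parts together say that
$$
\inf_{(x_k)\text{ admissible}}\ \limsup_{N\to\infty}\ \frac{\log P_N^{(d_N)}-\log P_N}{\log^2N-\log^2(Nd_N)}=\kappa,
$$
with the same constant for all such $(d_N)$.

For low-discrepancy sequences, \eqref{old1} gives $\log P_N\le O(\log^2N)$. It was observed in \cite{ALPST} that this is far from the truth for the van der Corput sequence. For the class as a whole, however, it is the right order. Indeed, for $d_N=C(\log N)/N$ we have $\log P_N^{(d_N)}\sim2C\log^2N$ by \eqref{twosided}, and $\Psi_N\sim\log^2N$. So Theorem~\ref{th_main} contains the following statement.

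\begin{corollary}\label{co_low}
If $ND_N^*\le C\log N$ for all large $N$, then
$$
\liminf_{N\to\infty}\frac{\log P_N}{\log^2N}\le2C-\kappa.
$$
For every $C\ge C(\ve)$ there is such a sequence for which this lower limit is at least $2C-\kappa-\ve$.
\end{corollary}

\begin{remark}\rm
The inequality in a) need not hold for all large $N$. Replace the initial term $0$ of the van der Corput sequence by $1/2$. For $N=2,4,8,\dots$ the first $N$ terms then form the extremal set of Theorem~\ref{th_sets} with $d=D_N^*=1/N$.
\end{remark}

\begin{remark}\rm
We do not determine the numerical value of $\kappa$. This problem resembles that of the best constant in Schmidt's theorem, for which see \cite{Lar}. We also leave open whether $C(\ve)$ can be taken independent of $\ve$.
\end{remark}

Section~\ref{sec_sets} treats point sets, and Section~\ref{sec_kappa} contains the proof of Proposition~\ref{pr_kappa}. Parts a) and b) of Theorem~\ref{th_main} are proved in Sections~\ref{sec_upper} and~\ref{sec_lower}. Implied constants are absolute unless a dependence is indicated.

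\section{Proofs of Theorem \ref{th_sets} and Corollary \ref{co_poly}}\label{sec_sets}

Let $0\le x_1\le\dots\le x_N\le1$ and $e_k=x_k-\frac{2k-1}{2N}$. We use the classical formulas \cite[Theorems~2.6 and~2.7]{Nie}
\begin{equation}\label{nied}
D_N^*=\frac1{2N}+\max_k|e_k|,\qquad D_N=\frac1N+\max_ke_k-\min_ke_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th_sets}]
By \eqref{nied}, the condition $D_N^*\le d$ means that $x_k\in[\frac kN-d,\frac{k-1}N+d]$ for all $k$. The factor $\sin(\pi x_k)$ is largest exactly when $x_k$ is the point $x_k^*$ of this interval closest to $1/2$. For $k\le(N+1)/2$ we have
$$
x_k^*=\min\Big(\frac12,\,d+\frac{k-1}N\Big),\qquad x_{N+1-k}^*=1-x_k^*.
$$
These numbers are non-decreasing and lie in $(0,1)$, so they form the unique extremal set.

Let $f(x)=-\log\sin(\pi x)$ for $0<x\le1/2$ and $f(x)=0$ for $x>1/2$. Then
$$
\log P_N^{(d)}=N\log2-2\sum_{j\ge0}f(d+j/N).
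$$
The derivative $f'$ is absolutely continuous on $[d,\infty)$. With $\beta(u)=\{u\}(1-\{u\})$, the trapezoidal rule with remainder gives
$$
2\sum_{j\ge0}f(d+j/N)=2N\int_d^\infty f(x)\rd x+f(d)+\rho,
$$
where
$$
\rho=\frac1N\int_d^\infty\beta(N(x-d))f''(x)\rd x.
$$
Since $2\int_0^\infty f=\log2$, it follows that
\begin{equation}\label{exact}
\log P_N^{(d)}=N\Phi(d)+\log\sin(\pi d)-\rho.
\end{equation}
From $f''\ge0$ and $0\le\beta\le1/4$ we get $0\le\rho\le\pi\cot(\pi d)/(4N)\le1/(4\Delta)$. This proves \eqref{twosided}.

The function $f''(x)-x^{-2}$ is positive on $(0,1/2)$, where its integral is $2$, and negative on $(1/2,\infty)$, where its integral is $-2$. Replacing $f''(x)$ by $x^{-2}$ therefore changes $\rho$ by at most $1/(2N)$. The resulting integral is twice the remainder in Stirling's formula:
$$
\int_0^\infty\frac{\beta(u)}{(u+\Delta)^2}\rd u=2\log\Gamma(\Delta)-(2\Delta-1)\log\Delta+2\Delta-\log(2\pi).
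$$
Inserting this in \eqref{exact} gives \eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co_poly}]
The maximum is attained on $|z|=1$, and $D_N$ is invariant under translations modulo one. So it suffices to consider $z=1$, where the product equals $P_N$. Order the points and put
$$
x_k'=\frac{x_k+1-x_{N+1-k}}2=\frac{2k-1}{2N}+\frac{e_k-e_{N+1-k}}2.
$$
These numbers are non-decreasing, and by \eqref{nied} their star-discrepancy is at most $D_N/2\le d$. By the concavity of $\log\sin$ we have $\sin(\pi x_k)\sin(\pi x_{N+1-k})\le\sin^2(\pi x_k')$. Multiplying over $k$ gives $P_N\le P_N^{(d)}$. A set attaining $P_N^{(d)}$ gives equality.
\end{proof}

\section{Proof of the result on one-sided discrepancy}\label{sec_kappa}

For a finite point set $Y$ in $[0,1)$ let
$$
S_Y(x)=\sum_{y\in Y}\Big(\frac12-\{y-x\}\Big).
$$
This function has period one and mean zero, and $S_Y=\int_0^1E_Y-E_Y$ on $[0,1]$. Hence $W(Y)=\sup S_Y\ge0$, and $W$ is invariant under translations modulo one. For $x\le x'\le x+1$ we have
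\begin{equation}\label{incr}
S_Y(x)-S_Y(x')=\#\big(Y\cap[x,x')\big)-(x'-x)\,\#Y,
\end{equation}
with the interval taken modulo one.

We need Faure's permuted van der Corput sequences \cite{Fau}. Let $b\ge2$ and let $\sigma$ be a permutation of $\{0,\dots,b-1\}$ with $\sigma(0)=0$. For $k=\sum_{i\ge0}k_ib^i$, written in base $b$, put $y_k=\sum_{i\ge0}\sigma(k_i)b^{-i-1}$. Further let
$$
Y_m=\{y_0,\dots,y_{m-1}\},\qquad v(\sigma)=\frac1b\sum_{r=0}^{b-1}W(Y_r).
$$
For $b=2$ this is the usual van der Corput sequence, and then we write $V_m$ for $Y_m$. The following facts are standard; for (iv) see also \cite{Gab,GKOP}.

\begin{lemma}\label{le_vdc}
For all integers $m,s\ge0$ and all $x\in[0,1]$ we have:
\begin{enumerate}[(i)]
\item $|E_{Y_{m+s}}(x)-E_{Y_m}(x)|=O_b(\log(2+s))$;
\item $W(Y_m)\le\sum_iW(Y_{r_i})$, where $r_0,r_1,\dots$ are the digits of $m$ in base $b$;
\item $|\int_0^xS_{Y_m}(y)\rd y|\le b$;
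\item $E_{V_m}(x)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indices in a block $[hb^i,(h+1)b^i)$ give a translate of the grid of mesh $b^{-i}$, for which $|E|\le1$. Any $s$ consecutive integers split into $O_b(\log(2+s))$ such blocks. This gives (i).

Group the indices $k<m$ according to the highest position $i$ in which the digits of $k$ and $m$ differ. The points of group $i$ are $\xi_i+\sigma(r)b^{-i-1}+hb^{-i}$, where $0\le r<r_i$, $0\le h<b^i$, and $\xi_i$ is fixed. The identity $\sum_{h=0}^{q-1}(\frac12-\{u+h/q\})=\frac12-\{qu\}$ yields
$$
S_{Y_m}(x)=\sum_iS_{Y_{r_i}}\big(b^i(x-\xi_i)\big),
$$
and (ii) follows. The $i$th summand has period $b^{-i}$, mean zero and modulus at most $b/2$, which gives (iii).

Finally, let $p=\lceil m/2\rceil$ and $p'=\lfloor m/2\rfloor$. Then $E_{V_m}(x)$ equals $E_{V_p}(2x)+(p-p')x$ for $x\le1/2$, and $E_{V_{p'}}(2x-1)+(p-p')(1-x)$ for $x\ge1/2$. So (iv) follows by induction from the cases $m=0,1$.
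\end{proof}

The next lemma shows that permutations are nearly optimal in the definition of $w$. Its proof uses the parking rule of Konheim and Weiss \cite{KW}, applied on a circle.

\begin{lemma}\label{le_park}
For every $b\ge2$ there is a permutation $\sigma$ as above with $v(\sigma)\le w(b)+2$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_b$ for which the average defining $w(b)$ is at most $w(b)+1$. For $k=1,\dots,b$ in turn, move $z_k$ to the right, modulo one, to the first multiple of $1/b$ at or after $z_k$ which is not yet occupied. Call this position $z_k'$.

Fix $m<b$, and let $Z$ and $Z'$ consist of the first $m$ old and new points. Let $u$ be a grid point not in $Z'$. None of the first $m$ points has started at $u$ or passed it. Thus $\{z_k'-u\}\ge\{z_k-u\}$ for $k\le m$, and $S_{Z'}(u)\le S_Z(u)\le W(Z)$. Given $x$, take the last such $u$ before $x$. All grid points in $(u,x)$ belong to $Z'$, and there are at least $b(x-u)-1$ of them. By \eqref{incr} we get $S_{Z'}(x)\le S_{Z'}(u)+1$. Hence $W(Z')\le W(Z)+1$. Now translate the new points so that $z_1'=0$, and put $\sigma(k-1)=bz_k'$.
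\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr_kappa}]
The digit $r_i$ of $m$ has period $b^{i+1}$ in $m$, so the mean of $W(Y_{r_i})$ over $1\le m\le n$ is $v(\sigma)+O_b(b^i/n)$. Summing over $b^i\le n$ and using Lemma~\ref{le_vdc}(ii), we get $w(n)\le v(\sigma)\log n/\log b+O_b(1)$. By Lemma~\ref{le_park},
$$
\limsup_{n\to\infty}\frac{w(n)}{\log n}\le\frac{w(b)+2}{\log b}\qquad\text{for every }b\ge2.
$$
This proves both the existence of $\kappa$ and the inequality $w(b)\ge\kappa\log b-2$.

For the upper bound let $b=2$ and $m\le2^r$, and let $\|\cdot\|$ denote the distance to the nearest integer. By Lemma~\ref{le_vdc}(iv), summing digit by digit,
$$
W(V_m)=\sum_{k<m}\Big(\frac12-y_k\Big)=\frac12\sum_{i=1}^r\Big\|\frac m{2^i}\Big\|+\frac m{2^{r+1}}.
$$
Each $\|m/2^i\|$ has mean $1/4$ over $1\le m\le2^r$. Hence $w(2^r)\le r/8+1/2$.

For the lower bound we use a one-sided, averaged variant of Schmidt's method \cite{Sch}; compare \cite{Lar,TW}. Take $\sigma$ from Lemma~\ref{le_park} and write $S_m=S_{Y_m}$. Then $S_0=0$ and $|S_b|\le1/2$. For $0<h\le1$ put
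$$
F(h)=\frac1b\sum_{m=1}^b\int_0^1\sup_{[u,u+h]}S_m\rd u,\qquad
g_m(u)=\sup_{[u,u+h/5]}S_m-\sup_{[u+4h/5,u+h]}S_m.
$$
We have $F(h)\ge0$ and $F(1)\le w(b)+3$. Since $\max(p,q)=(p+q+|p-q|)/2$,
\begin{equation}\label{Frec}
F(h)\ge F(h/5)+\frac1{2b}\sum_{m=1}^b\int_0^1|g_m(u)|\rd u.
\end{equation}
Let $\chi_m(u)=1$ if $y_{m-1}\in[u+h/5,u+4h/5)$ modulo one, and $\chi_m(u)=0$ otherwise. By \eqref{incr} we have $g_m+h\ge g_{m-1}+\chi_m$. The function $\varphi(g)=g|g|/2$ is increasing and satisfies $\varphi(g+1)\ge\varphi(g)+1/4$. Therefore
$$
\varphi(g_{m-1})+\frac{\chi_m}4\le\varphi(g_m+h)\le\varphi(g_m)+h|g_m|+\frac{h^2}2.
$$
Sum over $m$ and integrate over $u$, using $g_0=0$, $|g_b|\le1$ and $\int_0^1\chi_m=3h/5$. Together with \eqref{Frec} this gives
$$
F(h)\ge F(h/5)+\frac3{40}-\frac h4-\frac1{4bh}.
$$
Adding these inequalities for all $h=5^{-i}\in[1/b,1]$, we obtain $w(b)\ge\frac{3\log b}{40\log5}-O(1)$.
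\end{proof}

\section{Proof of the upper bound for sequences}\label{sec_upper}

Given a sequence $(x_k)_{k\ge1}$ and numbers $d_N\le1/2$, put
$$
H_N(x)=A_N(x)-N(x-d_N)_+\qquad(0\le x\le1/2),
$$
where $y_+=\max(y,0)$. Let $\overline H_N$ be the same function for the reflected sequence $(1-x_k)_{k\ge1}$. By \eqref{nied} reflection preserves $D_N^*$, so both functions are non-negative when $D_N^*\le d_N$. We also write $\lambda_N=\log(1/d_N)$. If $d_N\ge1/(2N)$, then
\begin{equation}\label{Psi}
\lambda_N\log(N/2)\le\Psi_N=\lambda_N(2\log N-\lambda_N)\le\log^2N.
\end{equation}
In particular, $\lambda_N$ and $\log N$ are $o(\Psi_N)$ if $d_N\to0$.

\begin{lemma}\label{le_loss}
If $x_1,\dots,x_N\in(0,1)$, then
$$
\mathcal L_N:=N\Phi(d_N)-\log P_N=\int_0^{1/2}\big(H_N(x)+\overline H_N(x)\big)\pi\cot(\pi x)\rd x.
$$
\end{lemma}

\begin{proof}
Sum the identity
$$
-\log\sin(\pi x_k)=\int_0^{1/2}\big(\mathbf 1_{x_k<x}+\mathbf 1_{1-x_k<x}\big)\pi\cot(\pi x)\rd x
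$$
over $k$, and use $2\int_d^{1/2}(x-d)\pi\cot(\pi x)\rd x=\log2-\Phi(d)$.
\end{proof}

We shall show that, on average over $n$, the function $H_n$ is at least about $\kappa\log(nu)$ on $[u,2u]$. The points may enter this interval at very irregular times, so the definition of $\kappa$ cannot be applied to them directly. We first supplement and reorder them.

\begin{lemma}\label{le_order}
Let $X\subset X'$ be finite point sets in $[0,1)$ which differ by $s\ge1$ points. These points can be added one at a time so that the resulting sets $X^{(1)},\dots,X^{(s)}=X'$ satisfy
$$
\sum_{i=1}^sW(X^{(i)})\le\frac{s+1}2\big(W(X)+W(X')\big)+O(s\log(2+s)).
$$
\end{lemma}

\begin{proof}
Match the new points with the points of $V_s$ in increasing order, and add them in the order in which their partners occur in the van der Corput sequence. For every $x$ there is an $x'$ such that $A_{X^{(i)}}(x)-A_X(x)=A_{V_i}(x')$ for all $i\le s$. By Lemma~\ref{le_vdc}(i) we have $A_{V_i}(x')-\frac isA_{V_s}(x')=O(\log(2+s))$. Hence
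$$
E_{X^{(i)}}=\Big(1-\frac is\Big)E_X+\frac isE_{X'}+O(\log(2+s)).
$$
Now use the convexity of the functional $E\mapsto\int_0^1E-\inf E$ and sum over $i$.
\end{proof}

\begin{lemma}\label{le_local}
For $0<\eta\le1/10$ there is a number $\Lambda(\eta)$ with the following property. Suppose that $\Lambda(\eta)/N\le u\le1/4$, and that $D_n^*\le d_n\le u$ for $\eta^2N\le n\le N$. Put
$$
U_n=U_n(u)=\frac1u\int_u^{2u}H_n(x)\rd x+\eta\big(H_n(u)+H_n(2u)\big).
$$
Then
$$
\overline U:=\frac1N\sum_{\eta^2N\le n\le N}U_n\ge(\kappa-O(\eta))\log(Nu).
$$
\end{lemma}

\begin{proof}
Let $L=\log(Nu)$, which we may take large in terms of $\eta$. Since $\kappa<1$, we may assume that $\overline U\le L$. Put $\tau=\lceil L^2/u\rceil$ and $B=\tau u$, so that $L^2\le B\le L^2+1$. Consider the times
$$
n_k=n_0+k\tau,\qquad 0\le k\le\lfloor(1-\eta^2)N/\tau\rfloor-1.
$$
For at least one of the $\tau$ integers $n_0\in[\eta^2N,\eta^2N+\tau)$ we have
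\begin{equation}\label{grid}
B\sum_kU_{n_k}\le Nu\,\overline U.
\end{equation}
Fix this $n_0$. Call $k$ \emph{good} if $U_{n_k}\le L/\eta$, and \emph{bad} otherwise. By \eqref{grid} at most $\eta Nu/B=\eta N/\tau$ indices are bad.

Let $k$ be good and write $H=H_{n_k}$. Exactly $n_ku+H(2u)-H(u)$ of the points $x_1,\dots,x_{n_k}$ lie in $[u,2u)$. Add to them an affine copy of $V_{r_k}$ in $[2u,(2+\eta)u)$, with $r_k$ chosen so that there are $\lfloor(1+\eta)n_ku\rfloor$ points in total. Thus
$$
r_k=\eta n_ku+H(u)-H(2u)+O(1).
$$
Here $H(u)+H(2u)\le L/\eta^2$, whereas $\eta n_ku\ge\eta^3\e^L$ and $\eta(n_{k+1}-n_k)u\ge\eta L^2$. So the numbers $r_k$ are positive and increase along the good indices. Map $[u,(2+\eta)u)$ affinely onto $[0,1)$ and call the resulting point set $X_k$. These sets are nested.

Up to an error $O(1)$, the function $E_{X_k}+H(u)$ equals $H(x)$ at the image of $x\in[u,2u]$. At the image of $(2+\eta y)u$, $0\le y\le1$, it equals
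$$
(1-y)H(2u)+yH(u)+E_{V_{r_k}}(y)+O(1).
$$
We have $H\ge0$, and $0\le E_{V_{r_k}}\le O(L)$ by Lemma~\ref{le_vdc}. Hence $E_{X_k}+H(u)$ is at least $-O(1)$, and its mean is at most $U_{n_k}+O(\eta L)$. This shows that
\begin{equation}\label{WX}
W(X_k)\le U_{n_k}+O(\eta L).
\end{equation}

Start from the empty set and pass through all the sets $X_k$, using Lemma~\ref{le_order} for each step. By the bound on the number of bad indices, this produces a sequence of length $M=(1+O(\eta))Nu$, with $M\ge Nu/2$. We estimate the sum of $W$ over its initial segments.

Consider successive good indices $k<k'$ with $h\ge0$ bad indices between them. The number $s$ of added points satisfies $s+1\le(1+2\eta)(h+1)B$. Moreover, $s\log(2+s)$ is $O(B\log L)$ if $h=0$, and $O(hBL)$ if $h\ge1$. By \eqref{WX} this step contributes at most
$$
(1+2\eta)B\Big(\frac{U_{n_k}+U_{n_{k'}}}2+\frac{hL}\eta\Big)+O\big((h+\eta)BL\big).
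$$
If $h$ bad indices precede the first good one, then in the initial step $s+1\le(1+2\eta)hB+O(\eta^2Nu)$. So that step contributes at most
$$
(1+2\eta)B\,\frac{hL}\eta+O(hBL+\eta NuL).
$$
In both cases $hL/\eta$ is at most the sum of $U_{n_i}$ over the $h$ bad indices $i$ concerned. There are at most $Nu/B$ steps, and the numbers $hB$ add up to at most $\eta Nu$. Using \eqref{grid} and $\overline U\le L$, we obtain
$$
Mw(M)\le(1+2\eta)B\sum_kU_{n_k}+O(\eta NuL)\le Nu\big(\overline U+O(\eta L)\big).
$$
By Proposition~\ref{pr_kappa} we have $w(M)\ge\kappa L-O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}\,a)]
We may assume that $\ve<\kappa$. Suppose that the asserted inequality fails for all large indices. Then all $x_k$ lie in $(0,1)$. By \eqref{twosided} we have $\log P_n^{(d_n)}=n\Phi(d_n)+O(\lambda_n)$. So \eqref{Psi} shows that for large $n$
\begin{equation}\label{contra}
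\mathcal L_n\le(\kappa-\ve/2)\Psi_n\le\log^2n.
\end{equation}

We first deduce some regularity of $(d_n)$. The integral of $\pi\cot(\pi x)$ over $[d_n/2,d_n]$ exceeds $1/3$, and $H_n=A_n$ on this interval. By Lemma~\ref{le_loss} and \eqref{contra} we get $A_n(d_n/2)\le3\log^2n$. For large $m\le n$ it follows that
$$
md_m\ge\frac{md_n}2-A_m(d_n/2)\ge\frac{md_n}2-3\log^2n.
$$
Thus $d_n\le\max(4d_m,12(\log^2n)/m)$. Fix $\eta\le1/10$ such that $1/\eta$ is an integer. Since $\lambda_m\to\infty$ and $\lambda_m\le\log(2m)$, we obtain
\begin{equation}\label{almost}
\lambda_n\ge(1-o(1))\lambda_m\qquad\text{uniformly for }\eta^2n\le m\le n.
\end{equation}
For $N_i=\eta^{-2i}$ we have $\lambda_{N_i}=O_\eta(i)$, and hence $\liminf_i\lambda_{N_i}/\lambda_{N_{i-1}}\le1$. Let $N$ run through a subsequence of $(N_i)$ along which this lower limit is attained. Applying \eqref{almost} to the pairs $\eta^2N\le n$ and $n\le N$ gives
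\begin{equation}\label{flat}
\lambda_n\sim\lambda_N\quad\text{and}\quad\Psi_n\sim\Psi_N\qquad\text{uniformly for }\eta^2N\le n\le N.
\end{equation}

Let $\alpha$ be the largest of the numbers $\Lambda(\eta)/N$ and $d_n$, $\eta^2N\le n\le N$. Then $\log(1/\alpha)\sim\lambda_N$, and Lemma~\ref{le_local} applies to every $u\in[\alpha,\eta]$. Interchanging the order of integration gives
$$
\int_\alpha^\eta U_n(u)\frac{\rd u}u\le(1+2\eta)\int_\alpha^{2\eta}H_n(x)\frac{\rd x}x\le(1+O(\eta))\int_0^{1/2}H_n(x)\pi\cot(\pi x)\rd x.
$$
The same holds for the reflected sequence. By Lemmas~\ref{le_loss} and~\ref{le_local},
\begin{align*}
\frac1N\sum_{\eta^2N\le n\le N}\mathcal L_n&\ge2(\kappa-O(\eta))\int_\alpha^\eta\log(Nu)\frac{\rd u}u\\
&=(\kappa-O(\eta))\big(\log^2(\eta N)-\log^2(\alpha N)\big)=(\kappa-O(\eta)+o(1))\Psi_N.
\end{align*}
For small $\eta$ this contradicts \eqref{contra} and \eqref{flat}.
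\end{proof}

\section{Proof of the lower bound for sequences}\label{sec_lower}

By Lemma~\ref{le_loss}, we need a sequence for which $H_N$ and $\overline H_N$ are non-negative and as small as possible. We first build nested point sets in $(0,1/4)$ whose counting functions stay close to a linear function, almost entirely on one side of it. Then we open a gap near $0$ by delaying points. Finally we fill the rest of the unit interval.

Let $0<\ve\le1/2$ and $\Delta_t=td_t$, where $t$ always denotes a positive integer. By Lemma~\ref{le_park} and Proposition~\ref{pr_kappa} we can fix $b$ and $\sigma$ with $v(\sigma)\le(\kappa+\ve)\log b$. The constants $C_1,C_2$ below depend only on $b$. We assume the hypotheses of Theorem~\ref{th_main}\,b), with $\Delta_t\ge C\log t$ for large $t$, where $C=\max(2C_1+2,C_2)$. The parameter $R\ge\e^{4/\ve}$ will be fixed at the end in terms of $b$ and $\ve$. The meaning of ``large $t$'' may depend on all these data.

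Put $a_j=R^{-j}/4$ for $j\ge0$. Given lengths $\ell_j\in[a_{j-1}/4,a_{j-1}/2]$, we divide $(0,1/4)$ into the intervals
$$
I_j=[a_j,a_j+\ell_j),\qquad I_j'=[a_j+\ell_j,a_{j-1})\qquad(j\ge1).
$$
The length $\ell_j'$ of $I_j'$ lies between $a_{j-1}/4$ and $3a_{j-1}/4$. Let $m_j(t)=\lfloor t\ell_j\rfloor$. For large $t$ let $J(t)$ be the largest $j$ with $a_j\ge2d_t$. Then $J(t)\to\infty$ and $J(t)\le\lambda_t/\log R$.

\begin{lemma}\label{le_random}
The lengths $\ell_j$ can be chosen so that
$$
\log R\sum_{j=1}^{J(t)}W(Y_{m_j(t)})\le(\kappa+3\ve+o(1))\frac{\Psi_t}2\qquad(t\to\infty).
$$
\end{lemma}

\begin{proof}
Choose the $\ell_j$ independently and uniformly from their ranges. By the choice of $\sigma$, for a sufficiently small $\gamma>0$ we have
$$
\frac1b\sum_{r=0}^{b-1}\e^{\gamma W(Y_r)}\le b^{\gamma(\kappa+2\ve)}.
$$
Let $j\le J=J(t)$, and choose $k$ with $ta_{j-1}\le b^k<bta_{j-1}$. The variable $m_j(t)$ is smaller than $b^k$, and it takes each value with probability at most $4/(ta_{j-1})\le4b^{1-k}$. So Lemma~\ref{le_vdc}(ii) gives
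$$
\mathbb E\exp\big(\gamma W(Y_{m_j(t)})\big)\le4b\,(bta_{j-1})^{\gamma(\kappa+2\ve)}.
$$
The terms of $\Sigma_t=\sum_{j=1}^J\log(ta_{j-1})$ are non-negative and form an arithmetic progression, so $\Sigma_t\ge\frac J2\log(t/4)$. By independence and Markov's inequality,
$$
\mathbb P\Big(\sum_{j=1}^JW(Y_{m_j(t)})>(\kappa+3\ve)\Sigma_t\Big)\le\exp\big(O_{b,\ve}(J)-\gamma\ve\Sigma_t\big).
$$
Since $J\to\infty$, this is at most $t^{-2}$ for large $t$. By the Borel--Cantelli lemma, almost surely only finitely many of these events occur. It remains to note that
$$
\Sigma_t\log R\le\int_{d_t}^1\log(Rtx)\frac{\rd x}x=\frac{\Psi_t}2+\lambda_t\log R=(1+o(1))\frac{\Psi_t}2.
$$
\end{proof}

We fix such lengths. Put
$$
q(m)=-\inf E_{Y_m},\qquad F_m=E_{Y_m}+q(m)=W(Y_m)-S_{Y_m}.
$$
Both are non-negative. On the union of the intervals $I_j$ define $f_t$ by
$$
f_t(a_j+y\ell_j)=F_{m_j(t)}(y)\qquad(0\le y<1).
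$$
Partial integration and Lemma~\ref{le_vdc}(iii) give
$$
\int_{I_j}f_t(x)\frac{\rd x}x\le W(Y_{m_j(t)})\log R+O_{b,R}(1).
$$
Hence, by Lemma~\ref{le_random},
\begin{equation}\label{mainterm}
\sum_{j=1}^{J(t)}\int_{I_j}f_t(x)\frac{\rd x}x\le(\kappa+3\ve+o(1))\frac{\Psi_t}2.
\end{equation}

\begin{lemma}\label{le_base}
There are finite point sets $X_1\subset X_2\subset\cdots$ in $(0,1/4)$ and a number $t_0$ such that the functions $G_t(x)=A_{X_t}(x)-tx$ have the following properties for $t\ge s\ge t_0$:
\begin{enumerate}[(i)]
\item $-\ve\log t\le G_t\le C_1\log t$ on $[0,1/4]$, and $G_t(1/4)\le\ve\log t$;
\item $G_s(x)\le f_t(x)+(t-s)x/2+2\ve\log t$ for $x\in\bigcup_jI_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $u\ge0$ let
$$
Q(u)=\min_{m\ge0}\Big(q(m)+\frac{|u-m|}{4R}\Big).
$$
This function is non-negative, has Lipschitz constant $1/(4R)$, and vanishes at $0$. By Lemma~\ref{le_vdc}(i),
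\begin{equation}\label{Qq}
q(\lfloor u\rfloor)-O_{b,R}(1)\le Q(u)\le q(\lfloor u\rfloor)+1.
\end{equation}
Put $p_0(t)=0$, and for $j\ge1$ put
$$
p_j(t)=Q(t\ell_j),\qquad m_j'(t)=\lfloor t\ell_j'+p_{j-1}(t)-p_j(t)\rfloor.
$$
The Lipschitz constant of $p_{j-1}-p_j$ is at most $(R+1)a_{j-1}/(8R)\le a_{j-1}/4$. So the expression inside the last integer part is non-decreasing in $t$ and lies in $[0,ta_{j-1}]$.

Let $X_t$ consist of an affine copy of $Y_{m_j(t)}$ in $I_j$ and an affine copy of $V_{m_j'(t)}$ in $I_j'$, for all $j\ge1$. These sets are finite and nested. The rounding errors in all the numbers $m_j(t)$ and $m_j'(t)$ add up to at most
$$
2\sum_{j\ge1}\min(1,ta_{j-1})\le\frac{2\log t}{\log R}+O(1)\le\frac\ve2\log t+O(1).
$$
Without these errors, the number of points below $a_j$ would telescope to $ta_j+p_j(t)$. Using \eqref{Qq}, we find that for large $t$, up to errors of modulus at most $\ve\log t$,
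\begin{align*}
G_t(a_j+y\ell_j)&\quad\text{equals}\quad F_{m_j(t)}(y),\\
G_t(a_j+\ell_j+y\ell_j')&\quad\text{equals}\quad(1-y)p_j(t)+yp_{j-1}(t)+E_{V_{m_j'(t)}}(y),
\end{align*}
for all $j\ge1$ and $y\in[0,1]$. By Lemma~\ref{le_vdc} and the upper bound in \eqref{Qq}, both expressions on the right lie between $0$ and $O_b(\log t)$. The second vanishes for $j=1$, $y=1$. This proves (i).

For $x=a_j+y\ell_j\in I_j$ we have $\ell_j\le Rx$. So Lemma~\ref{le_vdc}(i) gives
$$
|F_{m_j(s)}(y)-F_{m_j(t)}(y)|=O_b\big(\log(3+R(t-s)x)\big)\le\frac{(t-s)x}2+O_{b,R}(1),
$$
and (ii) follows.
\end{proof}

Next we hold back about $\Delta_t$ points of $X_t$, preferring the smallest ones. A point which has been released cannot be taken back. This is achieved by a running maximum, a device familiar from queueing theory.

\begin{lemma}\label{le_delay}
There are a sequence $(z_k)_{k\ge1}$ in $(0,1/4)$ and integers $K_t$ such that, for large $t$, the counting function $B_t$ of $\{z_1,\dots,z_{K_t}\}$ satisfies:
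\begin{enumerate}[(i)]
\item $0\le B_t(x)-t(x-d_t)_+\le(C_1+1)\log t$ for $0\le x\le1/4$;
\item $0\le K_t-(t/4-\Delta_t)\le2\ve\log t+1$;
\item $B_t(x)=0$ for $x\le d_t/2$;
\item $B_t(x)-t(x-d_t)\le f_t(x)+4\ve\log t$ for $x\in I_j$, $j\le J(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increase $t_0$ so that for $t\ge t_0$ the hypotheses on $d_t$ hold, $d_t\le1/8$ and $\ve\log t\ge1$. Put $\delta_t=\lfloor\Delta_t-\ve\log t\rfloor\ge0$. On $[0,1/4]$ define
$$
B_{t_0-1}=0,\qquad B_t=\max(B_{t-1},A_{X_t}-\delta_t)\quad(t\ge t_0).
$$
The function $A_{X_t}-B_{t-1}$ is the minimum of $A_{X_t}$ and the functions $A_{X_t}-A_{X_s}+\delta_s$, $t_0\le s<t$. So it is non-decreasing in $x$. Consequently
$$
B_t-B_{t-1}=(A_{X_t}-B_{t-1}-\delta_t)_+
$$
is a non-decreasing, left-continuous, integer-valued step function which vanishes near $0$. It is therefore the counting function of a finite point set in $(0,1/4)$. List these sets one after the other to obtain $(z_k)$, and put $K_t=B_t(1/4)$.

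By construction, $B_t(x)$ is the maximum of $0$ and the numbers
$$
A_{X_s}(x)-\delta_s=s(x-d_s)+G_s(x)+\ve\log s+\vartheta_s\qquad(t_0\le s\le t),
$$
where $0\le\vartheta_s<1$. Taking $s=t$ and using Lemma~\ref{le_base}(i) gives the lower bounds in (i) and (ii). The upper bounds follow from the same lemma and
$$
s(x-d_s)\le s(x-d_t)\le t(x-d_t)_+.
$$
If $x\le d_t/2$, then $s(x-d_s)\le-\Delta_s/2\le-(C_1+1)\log s$, which gives (iii). If $x\ge2d_t$, then $s(x-d_s)\le t(x-d_t)-(t-s)x/2$, and (iv) follows from Lemma~\ref{le_base}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}\,b)]
We merge five sequences. The first is $(z_k)$, the second is the affine copy of the van der Corput sequence in $[1/4,1/2)$, and the third is constantly $1/2$. The fourth and fifth are the images of the second and first under $x\mapsto1-x$. Their intended shares of the first $N$ terms are
\begin{gather*}
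T_1(N)=T_5(N)=\frac N4-\Delta_N+3\ve\log N,\\
T_2(N)=T_4(N)=\frac N4-3\ve\log N+8,\qquad T_3(N)=2\Delta_N-16.
\end{gather*}
These add up to $N$. Since $0\le\Delta_{N+1}-\Delta_N\le d_N$ for large $N$, they are positive and non-decreasing from some $N_0$ on.

We round them by a simple form of chairman assignment (compare \cite{Tij}). Choose non-negative integers $n_i(N_0)<T_i(N_0)+1$ with sum $N_0$. At each step $N>N_0$, increase by one some $n_i$ with $n_i(N-1)<T_i(N)$. Then $n_i(N)<T_i(N)+1$ always holds, and comparing sums gives
$$
T_i(N)-4<n_i(N)<T_i(N)+1\qquad(1\le i\le5).
$$
Let $(x_k)_{k\ge1}$ be a sequence whose first $N$ terms consist, for each $N\ge N_0$, of the first $n_i(N)$ terms of the $i$th sequence, $1\le i\le5$. We estimate $H_N$ for large $N$. By symmetry, the same estimates hold for $\overline H_N$.

By Lemma~\ref{le_delay}(ii) we have $K_N\le n_1(N)\le\min(K_N+4\ve\log N,K_{2N})$. Hence
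\begin{equation}\label{AB}
B_N\le A_N\le\min(B_N+4\ve\log N,\,B_{2N})\qquad\text{on }[0,1/4].
\end{equation}
For $0\le y\le1$ we have, with $n_i=n_i(N)$,
$$
H_N\Big(\frac{1+y}4\Big)=(1-y)\Big(n_1-\frac N4+\Delta_N\Big)+y\Big(n_1+n_2-\frac N2+\Delta_N\Big)+E_{V_{n_2}}(y).
$$
The coefficient of $1-y$ is $3\ve\log N+O(1)$, and the coefficient of $y$ lies between $0$ and $10$. Together with Lemma~\ref{le_vdc}, \eqref{AB} and Lemma~\ref{le_delay}(i), this gives
\begin{equation}\label{crude}
0\le H_N(x)\le C_2\log N\qquad(0\le x\le1/2),
\end{equation}
where $C_2$ depends only on $b$. On $[0,1/2]$ we have $E_N(x)=H_N(x)-N\min(x,d_N)$, so $|E_N|\le\Delta_N$ there. For $x>1/2$, the number $-E_N(x)$ is the right-hand limit at $1-x$ of the corresponding function for the reflected sequence. Thus $D_N^*\le d_N$, and the sequence is admissible.

It remains to estimate $\mathcal L_N$. Since $d_{2N}\ge d_N/2$, it follows from \eqref{AB} and Lemma~\ref{le_delay}(iii) that $H_N=0$ on $[0,d_N/4]$. On $I_1\cup\dots\cup I_{J(N)}$ we have $H_N\le f_N+8\ve\log N$, by \eqref{AB} and Lemma~\ref{le_delay}(iv). The rest of $[d_N/4,1/2]$ consists of $[d_N/4,a_{J(N)})$, the intervals $I_1',\dots,I_{J(N)}'$, and $[1/4,1/2]$. Its measure with respect to ${\rm d}x/x$ is at most
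$$
\log(8R)+J(N)\log4+\log2\le\frac{\log4}{\log R}\,\lambda_N+O_R(1).
$$
On this set we use \eqref{crude}, and we fix $R$ so large that $C_2\log4\le\ve\log R$. Now \eqref{mainterm}, $\lambda_N\log N\le\Psi_N$ and $\log N=o(\Psi_N)$ give
$$
\int_0^{1/2}H_N(x)\frac{\rd x}x\le\Big(\frac{\kappa+3\ve}2+9\ve+o(1)\Big)\Psi_N.
$$
Since $\pi\cot(\pi x)\le1/x$, we conclude from \eqref{twosided} and Lemma~\ref{le_loss} that
$$
\log P_N^{(d_N)}-\log P_N\le\mathcal L_N\le(\kappa+22\ve)\Psi_N
$$
for all large $N$. Replacing $\ve$ by $\ve/22$ completes the proof.
\end{proof}

\end{document}
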